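\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\Int}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Coverings and localization of Oka-1 manifolds}
\author{Claude}
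\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Oka-1 property does not pass from a finite unbranched
covering to its base, and that it is not Zariski local. This answers
questions of Alarc\'on and Forstneri\v c and of Forstneri\v c and
L\'arusson. The examples are domains in $\C^n$ for every $n\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

Oka manifolds are the complex manifolds $X$ for which maps from Stein
manifolds to $X$ satisfy the classical approximation and interpolation
theorems, as far as topology permits \cite{Fbook}. In 2023,
A.\ Alarc\'on and F.\ Forstneri\v c \cite{AF} began the study of the
corresponding property for one-dimensional sources.

Let $R$ be an open Riemann surface. (Riemann surfaces are connected.)
A compact set $K\subset R$ is {\em Runge} if $R\setminus K$ has no
relatively compact component. We say that a complex manifold $X$ has the
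{\em Oka-1 property for $R$} if the following holds. Given a Runge compact
set $K$, a closed discrete set $D\subset R$, and a continuous map
$f\colon R\to X$ which is holomorphic near $K\cup D$, there is a
holomorphic map $R\to X$, homotopic to $f$, which approximates $f$ as well
as desired on $K$ and agrees with $f$ to a prescribed finite order at each
point of $D$. If this is true for every $R$, then $X$ is an
{\em Oka-1 manifold} \cite[Definition 1.1]{AF}.

Two permanence properties are in constant use in Oka theory. The Oka
property passes both up and down holomorphic coverings, because it can be
tested on convex sets \cite{F06}. It is also Zariski local, by a theorem of
Y.\ Kusakabe \cite[Theorem 1.4]{Kusakabe}. Less is known about the Oka-1
property. It passes up coverings, it passes down Oka maps which are
surjective on fundamental groups \cite[Section 7]{AF}, and it is invariant
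under blow-ups \cite{FL}. Alarc\'on and Forstneri\v c asked whether it
passes down coverings \cite[Problem 7.3]{AF}. Forstneri\v c and L\'arusson
asked whether it is local in the Hausdorff topology and, more generally,
whether a manifold which is dominable at every point by an Oka-1 manifold
is Oka-1 \cite[end of Section 1]{FL}. Our main results answer these
questions in the negative.

\begin{theorem}
\label{th:covering}
For all integers $n\ge2$ and $k\ge2$ there is a domain
$X\subset\C^*\times\C^{n-1}$ with $\pi_1(X)\cong\Z$ whose connected
$l$-sheeted covering is an Oka-1 manifold if and only if $k$ divides $l$.
In particular, $X$ is not Oka-1, while its $k$-sheeted covering and its
universal covering are Oka-1.
\end{theorem}

\begin{theorem}
\label{th:local}
Let $n\ge2$, $H_0=\{z\in\C^n\colon z_1=0\}$ and
$H_1=\{z\in\C^n\colon z_1=1\}$. There is a simply connected domain
$X\subset\C^n$, meeting both hyperplanes, such that $X\setminus H_0$ and
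$X\setminus H_1$ are Oka-1 manifolds, but no entire curve in $X$ meets both
$H_0$ and $H_1$. Thus $X$ is the union of two Zariski open Oka-1 subsets
and is not Oka-1.
\end{theorem}

The dimension is the lowest possible in both theorems, since a Riemann
surface is Oka-1 if and only if it is Oka \cite[Corollary 2.6]{AF}.

By \cite[Proposition 2.7]{AF}, the Oka-1 property reduces to approximation
with jet interpolation across a disc attached to a compact domain in a
Riemann surface. Unlike the test sets for the Oka property, this domain may
have any topology. The next result shows that no bound on its genus can be
imposed. The genus of an open surface is the supremum of the genera of its
compact subsurfaces.

\begin{theorem}
\label{th:genus}
For all integers $n\ge2$ and $\kappa\ge0$ there is a simply connected
domain in $\C^n$ which has the Oka-1 property for every open Riemann
surface of genus at most $\kappa$, but not for some affine algebraic curve
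of genus $\kappa+1$.
\end{theorem}

The three theorems come from one construction. Let $\Gamma$ be $\C$ or
$\C^*$, and put $Z=\Gamma\times\C^{n-1}$. We call $\pi\colon Z\to\C^n$ an
{\em elementary covering} if
\[
  \pi(z)=\bigl(p(z_1),z_2,\ldots,z_n\bigr),
\]
where $p$ is a holomorphic covering map of $\Gamma$ onto a domain in $\C$.
An {\em affine curve} is a compact Riemann surface with a nonempty finite
set removed.

\begin{theorem}
\label{th:main}
Let $Y$ be a domain in $\C^n$, $n\ge2$, let $\pi_1,\ldots,\pi_s$ be
elementary coverings $Z\to\C^n$ with images in $Y$, and let
$\kappa\in\{0,1,\ldots,\infty\}$. Let $E$ be a nonempty compact set in an
affine curve $M$, and let $\cB$ be a closed subset of $\cC(E,Y)$ satisfying
the following condition.
\begin{itemize}
\item[$(*)$] The set $\cB$ contains no constant map. It contains no map
$(\pi_j\circ G\circ\phi)|_E$, where $\phi$ is a holomorphic map from a
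connected open neighborhood of $E$ to an open Riemann surface $S$ of genus
at most $\kappa$, and $G\colon S\to Z$ is holomorphic.
\end{itemize}
Then every compact set $K_0\subset Y$ lies in a domain $X\subset Y$ such that
\begin{itemize}
\item[\rm (a)] $X$ is dense in $Y$, and the inclusion $X\to Y$ induces an
isomorphism of fundamental groups,
\item[\rm (b)] each $\pi_j^{-1}(X)$ has the Oka-1 property for every open
Riemann surface of genus at most $\kappa$, and
\item[\rm (c)] there is no holomorphic map $u\colon M\to X$ with
$u|_E\in\cB$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:covering}]
Take $Y=Z=\C^*\times\C^{n-1}$, $\kappa=\infty$, and the single covering
given by $p(z_1)=z_1^k$. Let $M=\C^*$, let $E$ be the unit circle, and let
$\cB$ consist of the loops in $Y$ whose first component has winding number
not divisible by $k$. Condition $(*)$ holds. Let $X$ be the domain given by
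Theorem \ref{th:main}. By (a), its fundamental group is $\Z$, and its
connected $l$-sheeted covering $X_l$ is the preimage of $X$ under
$z\mapsto(z_1^l,z_2,\ldots,z_n)$.

By (b), $X_k$ is Oka-1. Hence so are its coverings, which include the
universal covering and the $X_l$ with $k\mid l$. Suppose that $k\nmid l$.
A continuous map $\C^*\to X_l$ inducing an isomorphism of fundamental
groups projects to a map into $X$ with winding number $\pm l$. By (c) it is
not homotopic to a holomorphic map, so $X_l$ is not Oka-1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:local}]
Take $Y=\C^n$, $Z=\C^*\times\C^{n-1}$, $\kappa=\infty$, and the two
elementary coverings given by $p(z_1)=z_1$ and $p(z_1)=z_1+1$. They map $Z$
biholomorphically onto $\C^n\setminus H_0$ and $\C^n\setminus H_1$. Put
\[
  M=\C,\qquad E=\{0,1\},\qquad
  \cB=\{u\colon u(0)\in H_0,\ u(1)\in H_1\}.
\]
A map which factors through one of the two coverings omits one of the two
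hyperplanes, so $(*)$ holds. Apply Theorem \ref{th:main} with a set $K_0$
meeting both hyperplanes. The domains $X\setminus H_0$ and $X\setminus H_1$
are Oka-1 by (b). An entire curve in $X$ meeting $H_0$ and $H_1$ would
contradict (c) after an affine change of its parameter. On the other hand,
any two points of a connected Oka-1 manifold lie on an entire curve.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:genus}]
Take $Y=Z=\C^n$ and the identity map as the covering. Let
$M\subset\C^2\subset\C^n$ be the smooth curve $z_2^2=z_1^{2\kappa+3}-1$,
which has genus $\kappa+1$. Let $E=K_0$ be its intersection with a large
closed ball. Then $E$ is Runge in $M$ and is a deformation retract of $M$.
Fix a compact subsurface $E'\subset\Int E$ of genus $\kappa+1$.

Let $\cB$ be a closed ball in $\cC(E,\C^n)$ centered at the inclusion. If
its radius is small, then by the Cauchy estimates every map in $\cB$ which
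is holomorphic in $\Int E$ is injective on $E'$. Such a map cannot factor
through a surface of genus at most $\kappa$, so $(*)$ holds. Let $X$ be
given by Theorem \ref{th:main}. The inclusion of a small neighborhood of
$E$ in $M$ into $X$ extends to a continuous map $M\to X$. By (c), this map
cannot be approximated on $E$ by holomorphic maps $M\to X$.
\end{proof}

We note two further consequences. The second concerns the local spray
approximation property, LSAP, of \cite[Definition 7.11]{AF}, which holds on
Oka manifolds and implies the Oka-1 property.

\begin{corollary}
\label{cor}
{\rm (i)} There is a holomorphic fibre bundle over $\C^*$ whose fibre is a
connected Oka-1 manifold and whose total space is not Oka-1.

{\rm (ii)} For every $n\ge2$ there is an Oka-1 domain in $\C^n$ which does
not have LSAP.
\end{corollary}

\begin{proof}
(i) Let $X$ and $\pi\colon X_k\to X$ be as in the proof of Theorem
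\ref{th:covering}. The manifold $X\times\C^*$ is not Oka-1, since $X$ is a
holomorphic retract of it. Consider the map $X\times\C^*\to\C^*$,
$(x,\tau)\mapsto x_1\tau^k$. If $\mu(\lambda)$ is a local branch of
$\lambda^{1/k}$, then $(\lambda,z)\mapsto(\pi(z),\mu(\lambda)/z_1)$ is a
local trivialization of this map with fibre $X_k$.

(ii) LSAP is local in the Hausdorff topology and implies the Oka-1 property
\cite[Sections 1 and 7]{AF}. So it fails for at least one of the domains
$X\setminus H_0$ and $X\setminus H_1$ in Theorem \ref{th:local}.
\end{proof}

The domain in Theorem \ref{th:main} is built by repeatedly adding thin
tubes around holomorphic curves. A normal families argument, of the kind
used by Rosay and Rudin to construct unavoidable sets \cite{RR}, shows that
thin enough tubes create no map of the forbidden type. The difficulty is
exact interpolation. There are uncountably many jets to be realized, and a
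thin tube accommodates only a small ball of them. We therefore add many
tubes at once, and must prevent their union from containing new curves.

Two familiar devices make this possible. The tubes are put in general
position by a spray with an exceptional set, as in \cite{DF07} and
\cite[Section 2]{DF12}. The correction of the jets is damped by a high
power of a holomorphic function, as in the approximate solution of
Riemann--Hilbert problems in \cite{Poletsky} and \cite[Lemma 3.1]{DF12}.
Thanks to this damping, $O(r^{-1/4})$ tubes of radius $r$ suffice to
realize a fixed ball of jets. They overlap so little that a limit of curves
contained in their union must follow a single one of them.

\begin{remark}
The construction gives no control of pseudoconvexity. We do not know
whether the Oka-1 property passes down coverings, or is local, within the
class of Stein manifolds or the class of compact manifolds.
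\qed\end{remark}

\section{A criterion for the Oka-1 property}
\label{sec:criterion}

A map is holomorphic on a compact set if it is holomorphic on a
neighborhood of that set, and $\|\cdot\|_A$ denotes the supremum norm on
$A$. We use the following classical results. If $A$ is a Runge compact set
in an open Riemann surface $R$, then holomorphic functions on $A$ are
uniform limits of holomorphic functions on $R$. If $R$ is an affine curve,
one may use regular functions, that is, those which are meromorphic at the
punctures. Functions which are only continuous on $A$ and holomorphic in
$\Int A$ can also be approximated, with jet interpolation at finitely many
interior points. See \cite{FFW} and \cite{Royden}. Finally, holomorphic
maps $A\to\C^*$ are uniform limits of holomorphic maps $R\to\C^*$. Indeed,
such a map extends continuously from a smoothly bounded Runge neighborhood
of $A$ to $R$, and \cite[Theorem 5.4.4]{Fbook} applies.

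In this section we show that it is enough to extend maps across sets which
are very small when seen from the interpolation points.

\begin{definition}
\label{def:remote}
Let $A$ and $B$ be compact sets in an open Riemann surface, let
$a=(a_1,\ldots,a_m)$ be distinct points of $\Int A$, and let $0<\alpha<1$.
The set $B$ is {\em $\alpha$-remote} for $(A,a)$ if there is a holomorphic
function $\varphi$ on $A\cup B$ such that
\[
  \Re\varphi>0\ \text{ on } A\cup B,\qquad
  \Re\varphi>1\ \text{ on } B,\qquad
  |\varphi(a_l)|<\alpha\ \text{ for all } l.
\]
\end{definition}

\begin{proposition}
\label{prop:criterion}
Let $W\subset\C^n$ be an open set and $R$ an open Riemann surface. Suppose
that for all integers $m\ge1$ and $q\ge0$ there is an $\alpha\in(0,1)$ with
the following property. If $A\subset R$ is a Runge compact set,
$a=(a_1,\ldots,a_m)$ are distinct points of $\Int A$, and $B$ is
$\alpha$-remote for $(A,a)$, then every holomorphic map $f\colon A\to W$ is
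a uniform limit on $A$ of holomorphic maps $A\cup B\to W$ having the same
$q$-jets as $f$ at $a_1,\ldots,a_m$. Then $W$ has the Oka-1 property for $R$.
\end{proposition}

\begin{proof}
We first cross a collar. Let $A\subset\Int A'$ be smoothly bounded compact
sets, with $A'$ Runge and $A'\setminus\Int A\cong bA\times[0,1]$. Put
$A_\sigma=A\cup(bA\times[0,\sigma])$. Fix $a_1,\ldots,a_m\in\Int A$, an
order $q$, and the corresponding $\alpha$. For $\sigma_1<\sigma_2$ we say
that we can pass from $\sigma_1$ to $\sigma_2$ if every holomorphic map
$A_{\sigma_1}\to W$ can be approximated by holomorphic maps
$A_{\sigma_2}\to W$ with the same $q$-jets at the points $a_l$. This
relation is transitive. We claim that we can pass from $0$ to $1$.

Fix $\sigma\in[0,1]$ and $x\in bA_\sigma$. Since the boundary is smooth,
there is a local coordinate $\zeta$ centered at $x$ with $\Re\zeta\ge0$ on
$A_\sigma$ near $x$. Choose a meromorphic function $\chi$ on $R$ whose only
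pole is at $x$, with principal part $1/\zeta$. After adding a constant we
have $\Re\chi>0$ on $A_\sigma\setminus\{x\}$. For large $T>0$ the function
\[
  \varphi_x=\frac{2\chi}{\chi+T}
\]
is holomorphic with positive real part on $A_\sigma$, and it satisfies
$\varphi_x(x)=2$ and $|\varphi_x(a_l)|<\alpha$ for all $l$.

By compactness there are closed arcs $J_1,\ldots,J_k$ covering $bA$, an
interval $I\ni\sigma$ open in $[0,1]$, and functions
$\varphi_1,\ldots,\varphi_k$ among the $\varphi_x$ with the following
properties. Each $\varphi_j$ is holomorphic with positive real part on
$A_{\sigma'}$ for all $\sigma'\in I$, and $\Re\varphi_j>1$ on $J_j\times I$.
Given $\sigma_1<\sigma_2$ in $I$, put
\[
  B_j=J_j\times[\sigma_1,\sigma_2],\qquad
  A^j=A_{\sigma_1}\cup B_1\cup\cdots\cup B_j .
\]
Every point of $A'\setminus A^j$ is joined to $bA'$ by a collar segment
avoiding $A^j$, so $A^j$ is Runge. Moreover, $B_j$ is $\alpha$-remote for
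$(A^{j-1},a)$. Applying the hypothesis $k$ times, we pass from $\sigma_1$
to $\sigma_2$. Finitely many such intervals $I$ cover $[0,1]$, and the
claim follows.

The rest is the usual induction (compare \cite[Proposition 2.7]{AF}). Let
$K$, $D$ and $f\colon R\to W$ be as in the definition of the Oka-1
property. We may assume that $K$ and $K\cap D$ are nonempty. Choose a
strongly subharmonic Morse exhaustion function $\rho$ on $R$ such that
$K\subset\{\rho<0\}$ and $f$ is holomorphic on $\{\rho\le0\}$. After a
small perturbation of $\rho$, there are regular values
$0=c_0<c_1<\cdots\to\infty$, not taken on $D$, such that each set
$\{c_j<\rho<c_{j+1}\}$ contains at most one point which is critical or
belongs to $D$, and no such point does both. The sets
$R_j=\{\rho\le c_j\}$ are Runge. Starting with $f_0=f$, we construct
continuous maps $f_j\colon R\to W$ which are holomorphic on $R_j$, have the
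required jets at the points of $D\cap R_j$, and equal $f$ near
$D\setminus R_j$.

Given $f_j$, define a compact set $Q\supset R_j$ as follows. If
$R_{j+1}\setminus R_j$ contains a saddle point of $\rho$, add to $R_j$ the
arc which is the core of the handle. If it contains a local minimum, add a
small disc around it, after deforming $f_j$ to be constant near this disc.
If it contains a point of $D$, add a small disc around that point and an
arc joining the disc to $R_j$. Otherwise let $Q=R_j$. Approximate $f_j$ on
$Q$, with jet interpolation on $D\cap Q$, by a map which is holomorphic on
a thin smoothly bounded neighborhood $A$ of $Q$ and sends $A$ into $W$.
Since $R_{j+1}\setminus\Int A$ is a collar, the claim gives a holomorphic
map $f_{j+1}\colon R_{j+1}\to W$ which approximates $f_j$ on $Q$ and has
the required jets.

The set $Q$ is a deformation retract of $R_{j+1}$. Hence the linear
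homotopy from $f_j$ to $f_{j+1}$ on $Q$ extends to a homotopy with values
in $W$ on a neighborhood of $R_{j+1}$. Cutting it off, we extend $f_{j+1}$
to $R$ so that it is homotopic to $f_j$ and equals $f$ near
$D\setminus R_{j+1}$. If the approximations improve fast enough, then the
maps $f_j$ converge to a holomorphic map $R\to W$ with the required
approximation and interpolation properties, and the concatenated homotopies
converge to a homotopy from $f$ to this map.
\end{proof}

\section{An interpolation problem in thin tubes}
\label{sec:tubes}

From now on the hypotheses of Theorem \ref{th:main} are in force. There is
a relatively compact domain $M_0$ in $M$, containing $E$, such that no
holomorphic map $u\colon M_0\to\C^n$ with values in $K_0$ has $u|_E\in\cB$.
Otherwise, exhausting $M$ and applying Montel's theorem, we would obtain a
holomorphic map $u\colon M\to K_0$ with $u|_E\in\cB$. This map would be
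bounded and hence constant, contrary to $(*)$. We fix such a domain $M_0$.

\begin{definition}
A compact set $K\subset Y$ is {\em free} if no holomorphic map
$u\colon M_0\to\C^n$ with values in $K$ has $u|_E\in\cB$.
\end{definition}

Thus $K_0$ is free. We describe several ways to enlarge a free set.

\begin{lemma}
\label{lem:free}
Let $K$ be free, and let $T\subset Y$ be a compact set contained in
finitely many totally real affine subspaces of $\C^n$. Then $K\cup T$ has a
free compact neighborhood.
\end{lemma}

\begin{proof}
Suppose that $u\colon M_0\to K\cup T$ is holomorphic and $u|_E\in\cB$.
Since $K$ is free, the open set $u^{-1}(\C^n\setminus K)$ is nonempty. It
is mapped into $T$, so some nonempty open subset of it is mapped into one
totally real affine subspace. Then $u$ is constant, contrary to $(*)$.
Hence $K\cup T$ is free. Since $\cB$ is closed, Montel's theorem shows that
its closed $\epsilon$-neighborhood is free for small $\epsilon>0$.
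\end{proof}

In the rest of this section $\pi$ is one of the maps $\pi_j$.

\begin{lemma}
\label{lem:prime}
Let $S$ be an affine curve of genus at most $\kappa$, and let
$G\colon S\to Z$ be a holomorphic map whose last component
$G_n\colon S\to\C$ is proper and has prime degree. If a holomorphic map
$u\colon M_0\to Y$ sends a nondegenerate arc into $\pi(G(S))$, then
$u|_E\notin\cB$.
\end{lemma}

\begin{proof}
By $(*)$ we may assume that $u$ is nonconstant. The last component of
$\pi\circ G$ is $G_n$, so $\pi\circ G\colon S\to\C^n$ is proper. Its image
$\Lambda$ is therefore an irreducible closed complex curve in $\C^n$. The
analytic set $u^{-1}(\Lambda)$ contains an arc, so it equals $M_0$. Let
$\nu\colon\wt\Lambda\to\Lambda$ be the normalization. Then
\[
  u=\nu\circ\phi,\qquad \pi\circ G=\nu\circ\psi
\]
for holomorphic maps $\phi\colon M_0\to\wt\Lambda$ and
$\psi\colon S\to\wt\Lambda$. Both $\psi$ and the last component $\nu_n$ of
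$\nu$ are proper, and the product of their degrees is prime. If $\psi$ has
degree one, then $u=\pi\circ G\circ(\psi^{-1}\circ\phi)$. Otherwise
$\nu_n\colon\wt\Lambda\to\C$ is biholomorphic. In that case $\wt\Lambda$
is simply connected and of genus zero, so $\nu$ lifts to the covering
$\pi\colon Z\to\pi(Z)$. In both cases $(*)$ gives $u|_E\notin\cB$.
\end{proof}

For $z\in Z$ and $w\in\C^n$ we write
\[
  z\oplus w=
  \begin{cases}
   z+w, & \Gamma=\C,\\
   (z_1\E^{w_1},z_2+w_2,\ldots,z_n+w_n), & \Gamma=\C^*.
  \end{cases}
\]
For integers $m\ge1$ and $q\ge0$ we put
\begin{equation}
\label{eq:alpha}
  d=2m+2nm(q+1),\qquad \alpha=\frac1{8d}.
\end{equation}

\begin{definition}
\label{def:configuration}
A {\em configuration} consists of
\begin{itemize}
\item[(i)] an affine curve $S$ of genus at most $\kappa$ and compact sets
$B\subset L\subset S$,
\item[(ii)] integers $m\ge1$, $q\ge0$ and pairwise disjoint closed
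coordinate discs $\Delta_l'=\{|\zeta_l|\le2\}\subset L$ for
$l=1,\ldots,m$, and
\item[(iii)] a regular function $\varphi$ on $S$ such that, with $\alpha$
as in \eqref{eq:alpha} and $\Delta'=\bigcup_l\Delta'_l$,
\begin{equation}
\label{eq:phi}
  \Re\varphi>0\ \text{ on } L,\qquad \Re\varphi>1\ \text{ on } B,\qquad
  |\varphi|<\alpha\ \text{ on } \Delta'.
\end{equation}
\end{itemize}
\end{definition}

Fix a configuration, and put $\Delta_l=\{|\zeta_l|\le1\}$ and
$\Delta=\Delta_1\times\cdots\times\Delta_m$. For $a\in\Delta$ and a
function $\psi$ holomorphic on $\Delta'$, let $J_a\psi\in\C^{m(q+1)}$ be
the list of the derivatives of $\psi$ of orders $0,\ldots,q$ at
$a_1,\ldots,a_m$, taken in the coordinates $\zeta_l$.

We choose a vector space $\cE$ of regular functions on $S$ such that
$J_a\colon\cE\to\C^{m(q+1)}$ is an isomorphism for every $a\in\Delta$. To
find one, note that this property holds for the space of functions on
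$\Delta'$ which are polynomials of degree at most $q$ on each disc. Since
$\Delta$ is compact, it persists when a basis is approximated on the Runge
set $\Delta'$ by regular functions. Let $\Pi_a\psi$ be the element of $\cE$
with $J_a\Pi_a\psi=J_a\psi$. We apply $J_a$ and $\Pi_a$ to vector-valued
maps componentwise. There are constants $C$ and $C_0\ge1$, independent of
$a\in\Delta$, such that
\begin{equation}
\label{eq:Pi}
  \|\Pi_a\psi\|_L\le C\,|J_a\psi|\le C_0\|\psi\|_{\Delta'} .
\end{equation}
We also set
\begin{equation}
\label{eq:h}
  h_a=\prod_{l=1}^m\bigl(\varphi-\varphi(a_l)\bigr)^{q+1},\qquad a\in\Delta.
\end{equation}
Then $J_ah_a=0$, and $|h_a|\ge(1-\alpha)^{m(q+1)}$ on $B$.

The functions in $\cE$ and the functions $h_a$ have poles of bounded order,
say at most $k_0\ge0$. A holomorphic map $g\colon S\to Z$ is
{\em admissible} if $g_n$ is a regular function of prime degree with a pole
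of order greater than $k_0$ at every puncture of $S$.

Admissible maps are dense in $\cO(S,Z)$. Indeed, first approximate $g_n$ by
a regular function. Then choose large orders at the punctures whose sum is
prime. By the Riemann--Roch theorem some regular function has exactly these
pole orders, and we add a small multiple of it.

The following is the main lemma. Note that $\eta$ is not required to be
small in terms of $g$.

\begin{lemma}
\label{lem:tubes}
Let $g\colon S\to Z$ be admissible, let $\eta>0$, and let $K$ be free.
There is a free set $K'\supset K$ with the following property. For every
$a\in\Delta$ and every $b\in\cE^n$ with $\|b\|_L\le\eta$, there is a
holomorphic map $w\colon S\to\C^n$ such that
\begin{equation}
\label{eq:w}
  J_aw=J_ab,\qquad \|w\|_L\le2\eta,\qquad
  \pi\bigl((g\oplus w)(B)\bigr)\subset K'.
\end{equation}
\end{lemma}

\begin{proof}
The set $\cP=\{(a,b)\in\Delta\times\cE^n\colon\|b\|_L\le\eta\}$ is a
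compact subset of a real vector space of dimension $d$. For $(a,b)\in\cP$
and $c\in\C^n$ define
\[
  G_{a,b,c}=g\oplus(b+c\,h_a),\qquad f_{a,b,c}=\pi\circ G_{a,b,c}.
\]
The last component of $G_{a,b,c}$ has the same polar divisor as $g_n$, so
Lemma \ref{lem:prime} applies to every one of these maps.

Below, $C$ denotes constants which may depend on the configuration and on
$g$ and $\eta$, but not on the parameters $a,b,c$ or on the large number
$t$ introduced shortly. Since $\pi$ is locally biholomorphic and $h_a$ has
no zeros on $B$, the differential of $c\mapsto f_{a,b,c}(x)$ is invertible
for $x\in B$. By compactness we can fix $\delta>0$ such that
$\delta\|h_a\|_L\le\eta/2$ for all $a\in\Delta$ and
\begin{equation}
\label{eq:spray}
  |c-c'|\le C\,|f_{a,b,c}(x)-f_{a,b,c'}(x)|
\end{equation}
for all $(a,b)\in\cP$, $x\in B$ and $|c|,|c'|\le\delta$. For these
parameters the maps $f_{a,b,c}$ send $B$ into a fixed compact subset of
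$Y$. They are Lipschitz on $B$, with respect to a fixed smooth metric on
$S$, with a common constant $\ell$.

\smallskip
{\em Choice of the tubes.}
For large $t>0$ put
\[
  r=\E^{-t},\qquad \varrho=\E^{-2\alpha t}.
\]
Choose a $\varrho$-dense subset $\{(a^i,b^i)\colon i=1,\ldots,N\}$ of $\cP$ with
\begin{equation}
\label{eq:N}
  N\le C\varrho^{-d}=C\E^{t/4},
\end{equation}
and an $r$-dense subset $B_r$ of $B$ with at most $Cr^{-2}$ points. We
select vectors $c^1,\ldots,c^N$ in the ball $\{|c|\le\delta\}$ one after
another, and write $f_i=f_{a^i,b^i,c^i}$.

Suppose that $c^1,\ldots,c^{i-1}$ have been selected. Let $n_i(c)$ be the
number of triples $(j,x,y)$, with $j<i$ and $x,y\in B_r$, such that
\begin{equation}
\label{eq:close}
  |f_{a^i,b^i,c}(x)-f_j(y)|\le(2+2\ell)\,r .
\end{equation}
By \eqref{eq:spray}, for a fixed triple the set of $c$ in the ball which
satisfy \eqref{eq:close} has diameter at most $Cr$, and hence volume at
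most $Cr^{2n}$. Since $n\ge2$, the integral of $n_i$ over the ball is at
most $CNr^{-4}r^{2n}\le CN$. So we can select $c^i$ with $n_i(c^i)\le CN$.

Let $T_i$ be the closed $r$-neighborhood of $f_i(B)$ in $\C^n$, and put
\[
  K_t=K\cup T_1\cup\cdots\cup T_N,\qquad
  O_t=\bigcup_{j<i}\,(T_i\cap T_j).
\]
For large $t$ the sets $K_t$ lie in a fixed compact subset of $Y$. If
$z\in T_i\cap T_j$ with $j<i$, then there are $x,y\in B_r$ such that both
$f_i(x)$ and $f_j(y)$ are within $(1+\ell)r$ of $z$. The triple $(j,x,y)$
is then counted by $n_i(c^i)$. It follows that $O_t$ is covered by at most
$CN^2$ balls of radius $(1+\ell)r$. By \eqref{eq:N},
\begin{equation}
\label{eq:overlap}
  O_t\ \text{ is covered by balls whose radii have sum at most }\ C\E^{-t/2}.
\end{equation}
We shall show that $K'=K_t$ satisfies the lemma for all large $t$.

\smallskip
{\em Interpolation.}
Given $(a,b)\in\cP$, choose $i$ such that $(a^i,b^i)$ is within $\varrho$
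of $(a,b)$, and put
\[
  \psi=b-b^i-c^ih_{a^i}.
\]
Since $J_ah_a=0$ and $h_a$ depends smoothly on $a$, we have
$|J_a\psi|\le C\varrho$. Define
\[
  v=\E^{-t\varphi}\,\Pi_a\bigl(\E^{t\varphi}\psi\bigr),\qquad
  w=b^i+c^ih_{a^i}+v .
\]
By the Leibniz rule $J_av=J_a\psi$, so $J_aw=J_ab$. Since
$|\varphi|<\alpha$ on $\Delta'$, the Cauchy estimates give
$|J_a\E^{t\varphi}|\le C\E^{\alpha t}$. By the first inequality in
\eqref{eq:Pi},
\[
  \bigl\|\Pi_a(\E^{t\varphi}\psi)\bigr\|_L
  \le C\E^{\alpha t}\varrho=C\E^{-\alpha t}.
\]
The first two conditions in \eqref{eq:phi} now yield
\[
  \|v\|_L\le C\E^{-\alpha t},\qquad \|v\|_B\le C\E^{-\alpha t}\,r .
\]
For large $t$, independently of $(a,b)$, we therefore have
$\|w\|_L\le\eta+\eta/2+C\E^{-\alpha t}\le2\eta$ and
\[
  \|\pi\circ(g\oplus w)-f_i\|_B\le C\E^{-\alpha t}\,r\le r .
\]
Thus $\pi((g\oplus w)(B))\subset T_i\subset K_t$, which proves \eqref{eq:w}.

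\smallskip
{\em The set $K_t$ is free for large $t$.}
Suppose not. Then along a sequence $t\to\infty$ there are holomorphic maps
$u_t\colon M_0\to K_t$ with $u_t|_E\in\cB$. After passing to a subsequence,
they converge locally uniformly to a holomorphic map $u\colon M_0\to Y$
with $u|_E\in\cB$. This map is nonconstant by $(*)$, and its image is not
contained in $K$ since $K$ is free. Hence there are a closed disc
$U\subset M_0$ and a coordinate projection $\lambda\colon\C^n\to\C$ such
that $u(U)\cap K=\varnothing$ and $\lambda\circ u$ is injective near $U$.
Choose a closed square $Q\subset\lambda(u(\Int U))$ with sides parallel to
the axes. For large $t$ we have $u_t(U)\cap K=\varnothing$, and
$\lambda\circ u_t$ has a holomorphic right inverse $\sigma_t\colon Q\to U$.
These inverses converge uniformly to the inverse $\sigma\colon Q\to U$ of
$\lambda\circ u$.

By \eqref{eq:overlap}, for large $t$ some horizontal segment $I_t$ joining
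the two vertical sides of $Q$ misses $\lambda(O_t)$. The connected set
$u_t(\sigma_t(I_t))$ lies in $T_1\cup\cdots\cup T_N$ and misses $O_t$. Its
intersections with the sets $T_i$ are closed and pairwise disjoint, so it
lies in a single tube $T_{i(t)}$.

Pass to a further subsequence along which $I_t$ converges to a segment $I$
and the parameters of $f_{i(t)}$ converge to some $(a,b,c)$. Since $r\to0$,
we obtain
\[
  u(\sigma(I))\subset f_{a,b,c}(B)\subset\pi\bigl(G_{a,b,c}(S)\bigr).
\]
Lemma \ref{lem:prime} gives $u|_E\notin\cB$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

{\bf Step 1.}
We find a countable family $\cS$ of compact Riemann surfaces of genus at
most $\kappa$ with the following property: every compact set in an open
Riemann surface $R$ of genus at most $\kappa$ has a neighborhood which
embeds holomorphically in a member of $\cS$.

By the theorem of Gunning and Narasimhan \cite{GN}, there is a holomorphic
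immersion $z\colon R\to\C$. The given compact set lies in a connected union
$U_1\cup\cdots\cup U_k$ of open sets such that $z$ maps each $U_i$
biholomorphically onto a disc $D_i$ with rational center and radius. If
$U_i\cap U_j\ne\varnothing$, then the two inverses of $z$ agree at a point
of the connected set $D_i\cap D_j$, and hence on all of it. Thus the union
is determined up to biholomorphism by the discs $D_i$ and the list of pairs
$(i,j)$ for which $U_i$ meets $U_j$. So only countably many open Riemann
surfaces arise in this way, and all have genus at most $\kappa$.

Exhaust each of them by a sequence of smoothly bounded relatively compact
domains. Each of these domains embeds in a compact Riemann surface of the
same genus, obtained by attaching discs to its boundary curves. These
compact surfaces form the family $\cS$.

\smallskip
{\bf Step 2.}
We choose countably many sets of data for Lemma \ref{lem:tubes}.

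For each $\Sigma\in\cS$ fix a countable family $\cK$ of smoothly bounded
compact subsets such that, whenever a compact set lies in an open set, some
member of $\cK$ contains the former in its interior and lies in the latter.
Also fix a countable family of coordinate discs $\{|\zeta|\le2\}$ such that
each point of $\Sigma$ lies in $\{|\zeta|<1\}$ for arbitrarily small discs
of the family.

Consider all choices of $\Sigma\in\cS$, of sets $B\subset L\ne\Sigma$ in
$\cK$, of integers $m\ge1$ and $q\ge0$, and of pairwise disjoint discs
$\Delta'_1,\ldots,\Delta'_m\subset L$ from the fixed family, for which some
holomorphic function on $L$ satisfies \eqref{eq:phi}. For each choice,
obtain $S$ by removing one point from each of the finitely many components
of $\Sigma\setminus L$. Then $L$ is Runge in $S$, so some regular function
$\varphi$ on $S$ satisfies \eqref{eq:phi}. Fixing one such function gives a
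configuration. Fix also the space $\cE$, and a countable set $\cG$ of
admissible maps which is dense in $\cO(S,Z)$.

A {\em datum} consists of one of these configurations, a map $g\in\cG$, a
rational number $\eta>0$, and one of the coverings $\pi_j$. There are
countably many data.

\smallskip
{\bf Step 3.}
We construct $X$.

Let $\mathcal T$ be the following countable family of compact subsets of
$Y$. It contains every segment in $Y$ whose endpoints have rational real
and imaginary parts, single points included. In addition, for each closed
polygon with rational vertices which is contractible in $Y$, it contains
the image of one piecewise linear disc in $Y$ bounded by that polygon. We
choose this disc so that each of its triangles lies in a totally real
affine subspace. This is possible since $n\ge2$: subdivide so that each
triangle has a vertex in the interior of the disc, and move the images of
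the interior vertices into general position.

List the data and the members of $\mathcal T$ in a single sequence.
Starting from the free set $K_0$, we define free sets $K_i$ with
$K_{i-1}\subset\Int K_i$. If the $i$-th item is a set $T\in\mathcal T$, let
$K_i$ be a free neighborhood of $K_{i-1}\cup T$, given by Lemma
\ref{lem:free}. If it is a datum, apply Lemma \ref{lem:tubes} to $K_{i-1}$
and let $K_i$ be a free neighborhood of the resulting set $K'$. Put
\[
  X=\bigcup_{i\ge0}K_i .
\]
This is an open subset of $Y$ containing $K_0$, and every compact subset of
$X$ lies in some $K_i$.

\smallskip
{\bf Step 4.}
We verify (a) and (c).

The set $X$ contains every polygonal path in $Y$ with rational vertices.
Hence it is dense and connected, and the homomorphism of fundamental groups
induced by $X\to Y$ is surjective. A loop in $X$ is homotopic in $X$ to a
rational polygon. If the loop is contractible in $Y$, then this polygon
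bounds a disc in $X$. So the homomorphism is also injective.

If $u\colon M\to X$ is holomorphic, then $u(\overline{M_0})$ lies in one of
the free sets $K_i$. Therefore $u|_E\notin\cB$.

\smallskip
{\bf Step 5.}
We verify (b).

Let $\pi=\pi_j$ and $W=\pi^{-1}(X)$, and let $R$ be an open Riemann surface
of genus at most $\kappa$. We check the hypothesis of Proposition
\ref{prop:criterion}, with $\alpha$ given by \eqref{eq:alpha}. Let
$A\subset R$ be a Runge compact set, let $a=(a_1,\ldots,a_m)$ be distinct
points of $\Int A$, and let $B_0$ be $\alpha$-remote for $(A,a)$, with a
function $\varphi_0$ as in Definition \ref{def:remote}. Let
$f\colon A\to W$ be holomorphic, and let $\epsilon>0$.

By Step 1 we may identify a neighborhood of $A\cup B_0$ with an open subset
of some $\Sigma\in\cS$. Choose $L\in\cK$ inside this neighborhood, with
$A\cup B_0\subset\Int L$, such that $\varphi_0$ is holomorphic with
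positive real part on $L$. Choose $B\in\cK$ with $B_0\subset B\subset L$ on
which $\Re\varphi_0>1$. Choose pairwise disjoint discs
$\Delta_l'\subset\Int A$ from the fixed family such that $a_l\in\Delta_l$
and $|\varphi_0|<\alpha$ on $\Delta'_l$. This is one of the choices
considered in Step 2. Let $S$, $\cE$, $\cG$ and the constant $C_0$ in
\eqref{eq:Pi} be those of the corresponding configuration.

Pick a rational $\eta>0$ so small that
\begin{equation}
\label{eq:eta}
  f(x)\oplus y\in W\quad\text{and}\quad |(f(x)\oplus y)-f(x)|<\epsilon
  \qquad\text{for } x\in A,\ |y|\le3\eta .
\end{equation}
Since $A$ is Runge in $R$, we can approximate $f$ on $A$ by holomorphic
maps $R\to Z$. Since $L$ is Runge in $S$, these can in turn be approximated
on $L$ by maps in $\cG$. Hence there is a $g\in\cG$ such that
\[
  f=g\oplus w_0\ \text{ near } A,\qquad \|w_0\|_A\le\eta/C_0,
\]
where $w_0\colon A\to\C^n$ is holomorphic. By \eqref{eq:Pi}, the element
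$b=\Pi_aw_0\in\cE^n$ satisfies $\|b\|_L\le\eta$.

The configuration, together with $g$, $\eta$ and $\pi$, is a datum, and it
was treated in Step 3. So there is a holomorphic map $w\colon S\to\C^n$ with
\[
  J_aw=J_ab=J_aw_0,\qquad \|w\|_L\le2\eta,\qquad
  \pi\bigl((g\oplus w)(B)\bigr)\subset X .
\]
The map $F=g\oplus w$ is holomorphic on $A\cup B_0$, has the same $q$-jets
as $f$ at $a_1,\ldots,a_m$, and sends $B_0$ into $W$. On $A$ we have
$F=f\oplus(w-w_0)$ with $\|w-w_0\|_A\le3\eta$. By \eqref{eq:eta},
$F(A)\subset W$ and $\|F-f\|_A<\epsilon$.

Proposition \ref{prop:criterion} now shows that $W$ has the Oka-1 property
for $R$. This proves Theorem \ref{th:main}.
\qed

\begin{thebibliography}{99}

\bibitem{AF}
A.\ Alarc\'on and F.\ Forstneri\v c,
Oka-1 manifolds. arXiv:2303.15855.

\bibitem{DF07}
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c,
Holomorphic curves in complex spaces.
{\em Duke Math.\ J.} {\bf 139} (2007), 203--253.

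\bibitem{DF12}
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c,
The Poletsky--Rosay theorem on singular complex spaces.
{\em Indiana Univ.\ Math.\ J.} {\bf 61} (2012), 1407--1423.

\bibitem{FFW}
J.\ E.\ Forn\ae ss, F.\ Forstneri\v c and E.\ F.\ Wold,
Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil, and
Mergelyan. In {\em Advancements in Complex Analysis}, Springer, Cham, 2020,
133--192.

\bibitem{F06}
F.\ Forstneri\v c,
Runge approximation on convex sets implies the Oka property.
{\em Ann.\ of Math.\ (2)} {\bf 163} (2006), 689--707.

\bibitem{Fbook}
F.\ Forstneri\v c,
{\em Stein Manifolds and Holomorphic Mappings}, 2nd ed.
Springer, Cham, 2017.

\bibitem{FL}
F.\ Forstneri\v c and F.\ L\'arusson,
Oka-1 manifolds: New examples and properties. arXiv:2402.09798.

\bibitem{GN}
R.\ C.\ Gunning and R.\ Narasimhan,
Immersion of open Riemann surfaces.
{\em Math.\ Ann.} {\bf 174} (1967), 103--108.

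\bibitem{Kusakabe}
Y.\ Kusakabe,
Elliptic characterization and localization of Oka manifolds.
{\em Indiana Univ.\ Math.\ J.} {\bf 70} (2021), 1039--1054.

\bibitem{Poletsky}
E.\ A.\ Poletsky,
Plurisubharmonic functions as solutions of variational problems.
{\em Proc.\ Sympos.\ Pure Math.} {\bf 52}, Part 1 (1991), 163--171.

\bibitem{RR}
J.-P.\ Rosay and W.\ Rudin,
Holomorphic maps from $\C^n$ to $\C^n$.
{\em Trans.\ Amer.\ Math.\ Soc.} {\bf 310} (1988), 47--86.

\bibitem{Royden}
H.\ L.\ Royden,
Function theory on compact Riemann surfaces.
{\em J.\ Analyse Math.} {\bf 18} (1967), 295--327.

\end{thebibliography}

\end{document}
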